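\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bH}{\mathbf H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=4pt}

\title[Local sections for spin CMS systems]{Explicit Local Sections and
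Stratified Superintegrability of Spin Calogero-Moser-Sutherland Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ma and Zhang that the spin
Calogero-Moser-Sutherland chain of $\mathrm{SU}(n)$ is stratified
superintegrable over the spectra satisfying their Horn-type condition.
The spectral torus has trivial stabilizer at a point exactly when the group
variable is a noncommutative polynomial in the two momenta. This polynomial
gives a closed formula for an equivariant local section of the map to the
conserved quantities. The formula is the same for all orbit types, and it
identifies topologies, smooth functions and strata in one step.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The phase space of a spin Calogero-Moser-Sutherland (CMS) system is in general
singular, and one wants superintegrability on its small strata as well as on
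the open one. Ma and Zhang \cite[Theorem 1.1]{MZ} proved this for
$\mathrm{SU}(n)$ over an explicit dense set of spectra. A proof has to answer
two questions. Where does the spectral torus act freely? Why is its quotient
there the space of conserved quantities, with the right smooth functions and
strata?

One observation answers both. At a free point the group variable $\gamma$ is
a polynomial in the left and right momenta $x,y$. Evaluating the same
polynomial at nearby momenta, and correcting it by eigenprojections, recovers
$\gamma$ smoothly and equivariantly up to the torus action.

\subsection{The chain and the spectral torus}\label{subsec:model}
Let $n\ge2$, $k=n-1$ and $[n]=\{1,\dots,n\}$. The group is $G=\mathrm{SU}(n)$,
and its Lie algebra $\fg$ carries the inner product
$\langle x,X\rangle=-\tr(xX)$. For $x\in\fg$, let $\lambda(x)$ list the
eigenvalues of $-\ii x$ in nonincreasing order. It lies in the hyperplane
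$\mathfrak h^*=\{\lambda\in\R^n:\sum_i\lambda_i=0\}$. We call $x$ and
$\lambda(x)$ \emph{simple} if $\lambda(x)$ belongs to the open chamber
$\mathcal C^\circ=\{\lambda\in\mathfrak h^*:\lambda_1>\dots>\lambda_n\}$.

Trivialize $T^*G=\fg\times G$ by right translations, and set
\[
 y=-\gamma^{-1}x\gamma,\qquad F(x,\gamma)=(x,y),\qquad J(x,\gamma)=x+y.
\]
The group $G$ acts on all pairs by simultaneous conjugation, and $J$ is the
moment map on $T^*G$. We write $G_{x,\gamma}$ and $G_{x,y}$ for the
stabilizers. Fix $\xi\in\fg$, with orbit $\cO_\xi$ and spectrum
$\mu=\lambda(\xi)$, and put
\[
 X_\xi=J^{-1}(\cO_\xi),\qquad
 Y_\xi=F(X_\xi)=\{(x,y):\lambda(-y)=\lambda(x),\ x+y\in\cO_\xi\}.
\]
The spin CMS chain is
\[
 \cR_\xi=X_\xi/G\xrightarrow{\ \psi\ }\cP_\xi=Y_\xi/G
 \xrightarrow{\ \pi\ }\cB_\xi .
\]
Here $\psi$ is induced by $F$, $\pi[x,y]=\lambda(x)$, and $\cB_\xi$ is the
image of $h=\pi\circ\psi$. Its elements are the \emph{feasible} spectra.

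For simple $x$, the orthogonal projection $E_i(x)$ onto the $i$th eigenline
depends smoothly and equivariantly on $x$. The diagonal torus $\bH\subset G$
therefore has an action commuting with $G$,
\[
 t\cdot(x,\gamma)=(x,t_x\gamma),\qquad t_x=\sum_i t_iE_i(x).
\]
This is the \emph{spectral action}. The matrices $t_x$ form the centralizer
of $x$ in $G$. Hence, over simple spectra, the fibers of $F$ and of $\psi$
are the $\bH$-orbits.

\subsection{Main result}
Call a triple $(a,b;c)$ of real tuples \emph{solvable} if there are Hermitian
matrices $A,B$ such that $A$, $B$, $A+B$ have the eigenvalues $a$, $b$, $c$,
in some order. For $I\subset[n]$ put $\lambda[I]=(\lambda_i)_{i\in I}$ and
$\lambda_I=\sum_{i\in I}\lambda_i$. The condition of \cite{MZ} on a simple
spectrum $\lambda$ is
\begin{equation}\label{H}\tag{H}
\begin{gathered}
 \text{there are no $I,L,K\subset[n]$ of equal size, with $I\ne L$, for which}\\
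 (\lambda[I],-\lambda[L];\mu[K])\ \text{ and }\
 (\lambda[I^c],-\lambda[L^c];\mu[K^c])\ \text{ are both solvable.}
\end{gathered}
\end{equation}
Let $\Omega_\xi$ consist of the feasible simple spectra with this property,
and put $\cM_\xi=h^{-1}(\Omega_\xi)$ and
$\cP_\xi^\Omega=\pi^{-1}(\Omega_\xi)$. The remaining terms in the theorem are
explained in Section \ref{sec:defs}.

\begin{theorem}[{\cite[Theorem 1.1]{MZ}}]\label{thm:main}
For every $\xi\in\mathfrak{su}(n)$ the following hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For a feasible simple $\lambda$, three properties are equivalent:
$\lambda\in\Omega_\xi$; $G_{x,y}=G_{x,\gamma}$ throughout $h^{-1}(\lambda)$;
the spectral action on $h^{-1}(\lambda)$ is free. The set $\Omega_\xi$ is
nonempty, semialgebraic, open in $\mathcal C^\circ$ and dense in $\cB_\xi$,
and $\cM_\xi$ is open and dense in $\cR_\xi$. The connected orbit-type strata
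of $\cM_\xi$, their images in $\cP_\xi^\Omega$, and the components of
$\Omega_\xi$ are finite Whitney stratifications.
\item The chain
\begin{equation}\label{eq:chain}
 (\cM_\xi,\omega_\xi)\xrightarrow{\ \psi\ }(\cP_\xi^\Omega,\Pi_\xi)
 \xrightarrow{\ \pi\ }(\Omega_\xi,0)
\end{equation}
is stratified superintegrable. Closures in $\cM_\xi$ are the intersections
with $\cM_\xi$ of closures in $\cR_\xi$.
\item In \eqref{eq:chain}, $\psi$ is the quotient map of a free Hamiltonian
$\bH$-action and is locally a product with $\bH$, also at singular points.
The maps $\psi$ and $\pi$ are proper and onto. For a stratum
$S\subset\cM_\xi$ of dimension $d$, with image $T=\psi(S)$ and
$\Pi_T=\Pi_\xi|_T$,
\begin{equation}\label{eq:ranks}
 \dim T=d-k,\qquad \rank\Pi_T=d-2k,\qquad \rank d(\pi|_T)=k .
\end{equation}
The chain induced on $S$ is strong, and the symplectic leaves of $T$ are the
components of the fibers of $\pi|_T$.
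\item The flows of $H_j=\tr((-\ii x)^j)/j$, $2\le j\le n$, are complete and
preserve $\cM_\xi$ and every stratum. So are, on $\cM_\xi$, the flows of all
smooth functions of $H_2,\dots,H_n$ defined near the set of values taken on
$\cM_\xi$.
\end{enumerate}
\end{theorem}

The wall quotients of \cite[Theorem 1.2]{MZ} are a separate result and are not
treated here.

\subsection{Relation with earlier work}
The reduction goes back to Kazhdan, Kostant and Sternberg \cite{KKS}, and the
chain to Reshetikhin \cite{Res}. Feh\'er \cite{Feher} proves integrability on
the principal orbit type, where Feh\'er and Fairon \cite{FF} derive it from
the spectral torus. Chen, Jiang, Reshetikhin and Xiao \cite{CJRX} introduce
stratified superintegrability and study it for $\mathrm{SU}(2)$ and
$\mathrm{SU}(3)$.

The closest work is \cite{MZ}, to which Theorem \ref{thm:main} and condition
\eqref{H} are due. Both proofs start from the general theory of singular
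reduction and from the basic facts on semialgebraic sets. They then differ as
follows.
\begin{center}\small
\begin{tabular}{@{}p{0.25\linewidth}p{0.42\linewidth}p{0.26\linewidth}@{}}
\toprule
Step & In \cite{MZ} & Here\\
\midrule
Topology, smooth functions and local triviality of $\psi$ &
An auxiliary principal bundle, descent by patching and averaging, and the
slice theorem for $G\times\bH$ & Formula \eqref{eq:section}\\[2pt]
Openness of $\cM_\xi$ & Horn's theorem & The same formula and properness\\[2pt]
Finitely many strata & Classification of stabilizers by matrix
$*$-algebras & The zero pattern of $\gamma$\\[2pt]
Ambient bivectors & Brackets of invariant polynomials and a tangency argument
& Automatic from the brackets on strata\\
\bottomrule
\end{tabular}
\end{center}
We keep three arguments of \cite{MZ} and prove them again in shortened form:
the block decomposition in Lemma \ref{lem:horn}, the perturbation proving
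density in Lemma \ref{lem:domain}, and the standard rank count in Lemma
\ref{lem:poisson}. The equivalence of (a)--(c) in Proposition
\ref{prop:section} is also implicit in \cite[Proposition 3.1]{MZ}, and graphs
of nonzero matrix entries are used there for $n=3$.

Our contribution is the passage from these conditions to an explicit section.
Its ingredients are classical. The step (c)$\Rightarrow$(d) is an easy case of
the double commutant theorem. Extending an equivariant map from one orbit and
then normalizing it is the idea of Gleason's cross-section theorem
\cite{Gleason}. Sums of products of projections are a standard way to
intertwine spectral decompositions \cite[Section I.4.6]{Kato}.

\subsection{Organization of the paper}
Section \ref{sec:defs} collects the definitions and the general results that
we quote. Section \ref{sec:proof} constructs the section and deduces Theorem
\ref{thm:main}.

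\section{Definitions and general facts}\label{sec:defs}

The conventions are those of \cite[Section 2]{MZ}.

\subsection{Stratified spaces and chains}
A \emph{stratification} is a locally finite partition into connected, locally
closed manifolds with the frontier property: a stratum that meets the closure
of another lies in that closure. Our spaces are locally closed subsets of
Euclidean spaces, and their smooth functions are those that extend locally.
A \emph{chart} is a local embedding of this kind that defines the same smooth
functions. A stratification is \emph{Whitney} if, in a chart, the strata are
submanifolds satisfying Whitney's conditions (A) and (B). This does not
depend on the chart \cite[Section 1.4]{Pflaum}.

A Poisson bracket on the smooth functions is \emph{stratified} if it restricts
on each stratum $S$ to the bracket of a bivector $\Pi_S$, and if in each chart
the $\Pi_S$ are restrictions of a single smooth ambient bivector. Symplectic
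forms on the strata are \emph{Poisson compatible} if they come from such a
bracket.

\begin{definition}\label{def:strong}
A chain of Poisson maps of manifolds
$(M,\omega)\xrightarrow{\psi}(P,\Pi)\xrightarrow{\pi}(B,0)$ is \emph{strong}
of rank $k\le\frac12\dim M$ if $\psi$ is a surjective submersion,
$\dim P=\dim M-k$, the map $\pi$ has constant rank $k$, and the symplectic
leaves of $P$ are the components of the fibers of $\pi$.
\end{definition}

\begin{definition}\label{def:stratified}
Let $\cM\xrightarrow{\psi}\cP\xrightarrow{\pi}\cB$ be smooth Poisson maps of
Hausdorff spaces with finite Whitney stratifications, with $\psi$ onto.
Suppose that the strata $\cM_\alpha$ have Poisson compatible symplectic forms,
that $\cP$ has a stratified bracket, and that $\cB$ has the zero bracket. The
chain is \emph{stratified superintegrable} under three conditions.
\begin{enumerate}[label=(\arabic*)]
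\item The components $T$ of the sets $\cP_\delta\cap\pi^{-1}(\cB_\beta)$ and
the components $S$ of the sets $\cM_\alpha\cap\psi^{-1}(T)$ are finite Whitney
refinements. The bivector of $\cP$ is tangent to each $T$, and the form
restricted to each $S$ has constant rank.
\item Collapsing the null leaves of these restricted forms gives a smooth
quotient map $p$ onto a Hausdorff space with a finite Whitney stratification
by the sets $p(S)$. Each $S\to p(S)$ is a submersion, the forms descend to
Poisson compatible symplectic forms, and $\psi=\underline\psi\circ p$ for a
smooth stratified Poisson map $\underline\psi$.
\item Every induced chain $p(S)\to T\to\cB_\beta$ is strong.
\end{enumerate}
\end{definition}

\subsection{Quotients and reduced forms}\label{subsec:facts}
We quote three general facts. None involves the spectral torus or condition
\eqref{H}.
\begin{enumerate}[label=(F\arabic*)]
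\item \emph{Orbit spaces} \cite{Schwarz}. For a finite-dimensional real
representation $V$ of $G$, generators of the invariant polynomials embed $V/G$
as a closed subset of a Euclidean space. The smooth functions for this
embedding are those induced by invariant smooth functions on $V$. This gives
$\cR_\xi$ and $\cP_\xi$ their charts. Adding a trivial summand to $V$ gives
the product chart on $\bH\times\cP_\xi$.
\item \emph{Singular reduction} (\cite[Sections 2, 3 and 6]{SL}, \cite{BL};
for the frontier property see also \cite[Section II.5]{GWPL}). In any open
subset of $\cR_\xi$, the components of the sets of constant orbit type form a
Whitney stratification. The preimage $\widetilde S\subset T^*G$ of a stratum
$S$ is a submanifold, $q:\widetilde S\to S$ is a submersion, and $S$ has a
symplectic form determined by
\begin{equation}\label{eq:reduced}
 q^*\omega_\xi=\omega|_{\widetilde S}-(J|_{\widetilde S})^*\omega_{\cO_\xi},
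\end{equation}
where $\omega_{\cO_\xi}$ is the orbit form. The canonical bracket of invariant
functions induces a bracket on $\cR_\xi$, which restricts to the symplectic
bracket on each stratum.
\item \emph{Semialgebraic sets} \cite[Sections 2.2 and 2.4]{BCR}. Projections
of semialgebraic sets are semialgebraic, and a semialgebraic set has finitely
many components.
\end{enumerate}

Our signs are $\iota_{X_f}\omega=-df$ and $\{f,g\}=X_fg$. On tangent vectors
$(\dot x,\dot\gamma\gamma^{-1})$ the canonical form is
\begin{equation}\label{eq:omega}
 \omega((a,Z),(b,Z'))=\langle a,Z'\rangle-\langle b,Z\rangle
 +\langle x,[Z,Z']\rangle .
\end{equation}
The components of $F$ are the moment maps of left and right translation, so
$F$ is Poisson for the product of the Lie-Poisson brackets on $\fg\times\fg$.
By (F2), invariant functions $f,g$ of $(x,y)$ thus satisfy
$\{f\circ\psi,g\circ\psi\}=\{f,g\}\circ\psi$. As $\psi$ is onto, the product
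bracket descends to $\cP_\xi$. This is the bracket $\Pi_\xi$, and $\psi$ is a
Poisson map.

\section{Local sections over the free spectra}\label{sec:proof}

We first record the spectral flows. Proposition \ref{prop:section} is the main
step, and it gives a product decomposition near every free point. We then
determine the fibers consisting of free points, and read off the strata and
ranks from the product.

\subsection{The spectral flows}
\begin{lemma}\label{lem:flows}
Let $f$ be an invariant smooth function on an invariant open subset of $\fg$.
The flow
\[
 (x,\gamma)\longmapsto\bigl(x,\exp(\tau\nabla f(x))\,\gamma\bigr),
 \qquad\tau\in\R,
\]
descends to the part of $\cR_\xi$ where $f$ is defined. It preserves $h$ and
the strata, and on each stratum it is the Hamiltonian flow of $f$. In
particular, the spectral action is Hamiltonian on the strata of
$h^{-1}(\mathcal C^\circ)$, with moment map $h$.
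\end{lemma}
\begin{proof}
By invariance, $\nabla f$ is equivariant and $[\nabla f(x),x]=0$. So
\eqref{eq:omega} gives $X_f=(0,\nabla f(x))$, whose flow is as displayed. It
commutes with $G$ and fixes $x$ and $y$. It therefore preserves $J$, $h$ and
stabilizers, and hence the connected strata. Since $dJ(X_f)=0$, contracting
\eqref{eq:reduced} with $X_f$ gives $-df$. For the last claim take
$f=\sum_ia_i\lambda_i$ with $\sum_ia_i=0$, whose gradient is
$\ii\sum_ia_iE_i(x)$.
\end{proof}

\subsection{Free points and the local section}
\begin{proposition}\label{prop:section}
Let $(x_0,\gamma_0)\in X_\xi$ with $x_0$ simple. Write $m$ for its class and
$y_0=-\gamma_0^{-1}x_0\gamma_0$. The following are equivalent.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The stabilizer of $m$ in $\bH$ is trivial.
\item $G_{x_0,y_0}=G_{x_0,\gamma_0}$.
\item Every subspace of $\C^n$ invariant under $x_0$ and $y_0$ is invariant
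under $\gamma_0$.
\item $\gamma_0=w(x_0,y_0)$ for a noncommutative complex polynomial $w$.
\item The point $\psi(m)$ has an open neighborhood
$U\subset\pi^{-1}(\mathcal C^\circ)$ with an $\bH$-equivariant homeomorphism
$\psi^{-1}(U)\cong\bH\times U$, smooth in both directions, under which $\psi$
is the projection to $U$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a)$\Rightarrow$(b). Clearly $G_{x_0,\gamma_0}\subset G_{x_0,y_0}$. If
$g\in G_{x_0,y_0}$, then $(x_0,g\gamma_0g^{-1})$ and $(x_0,\gamma_0)$ lie in
the same fiber of $F$. So $g\gamma_0g^{-1}=t_{x_0}\gamma_0$ for some
$t\in\bH$. This $t$ fixes $m$, so $t=1$.

(b)$\Rightarrow$(c). If $W$ is invariant under the skew-Hermitian matrices
$x_0,y_0$, so is $W^\perp$. A scalar multiple of the orthogonal reflection in
$W$ then lies in $G_{x_0,y_0}$. By (b) the reflection commutes with
$\gamma_0$, so $\gamma_0W=W$.

(c)$\Rightarrow$(d). Let $e_{ij}$ be the matrix units of an orthonormal
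eigenbasis of $x_0$, and join $i$ to $j$ when $(y_0)_{ij}\ne0$. The unital
algebra generated by $x_0,y_0$ contains every $e_{ii}$, because $x_0$ is
simple. It also contains $e_{ii}y_0e_{jj}=(y_0)_{ij}e_{ij}$. Multiplying along
paths, it contains $e_{ij}$ whenever $i,j$ lie in one component of the graph.
Each component spans a subspace invariant under $x_0$ and $y_0$. By (c),
$\gamma_0$ is a linear combination of these $e_{ij}$.

(d)$\Rightarrow$(e). For any two simple elements $x,y\in\fg$, put
\begin{equation}\label{eq:section}
 c_i=E_i(x)\,w(x,y)\,E_i(-y),\qquad
 u=\sum_{i=1}^n\frac{c_i}{\|c_i\|},\qquad
 s(x,y)=(\det u)^{-1/n}\,u ,
\end{equation}
with the Hilbert-Schmidt norm and the principal root. Let
$N\subset\fg\times\fg$ be the invariant open set of such pairs with all
$c_i\ne0$ and $\det u\ne-1$. The summand $c_i/\|c_i\|$ maps the $i$th
eigenline of $-y$ isometrically onto the $i$th eigenline of $x$, and it kills
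the other eigenlines of $-y$. Hence $u$ is unitary, $s:N\to G$ is smooth and
equivariant, and
\[
 F\bigl(x,s(x,y)\bigr)=(x,y)\qquad\text{whenever }\lambda(-y)=\lambda(x).
\]
At $(x_0,y_0)$ we have $E_i(-y_0)=\gamma_0^{-1}E_i(x_0)\gamma_0$, so
$c_i=E_i(x_0)\gamma_0$ and $u=\gamma_0$. Thus $(x_0,y_0)\in N$.

A point $(x,\gamma)\in F^{-1}(N)$ lies in the same fiber of $F$ as
$(x,s(x,y))$. So $\gamma=t_xs(x,y)$ for a unique $t\in\bH$, namely
$t_i=\tr\bigl(E_i(x)\,\gamma\,s(x,y)^{-1}\bigr)$. The maps
\[
 (x,\gamma)\longmapsto(t,x,y),\qquad
 (t,x,y)\longmapsto\bigl(x,t_xs(x,y)\bigr)
\]
are smooth on the manifolds $F^{-1}(N)$ and $\bH\times N$. They are
$\bH$-equivariant, and they are $G$-equivariant when $G$ acts trivially on
$\bH$. They restrict to inverse bijections between $X_\xi\cap F^{-1}(N)$ and
$\bH\times(Y_\xi\cap N)$. Divide by $G$ and take $U=(Y_\xi\cap N)/G$. Both
induced maps are continuous, and they are smooth by (F1), since equivariant
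smooth maps pull back invariant smooth functions to invariant smooth
functions.

(e)$\Rightarrow$(a). The action on $\bH\times U$ is free.
\end{proof}

We call a point of $\cR_\xi$ \emph{free} if its spectrum is simple and these
conditions hold. By (e), the free points form an open set.

\subsection{The Horn condition and the spectral domain}
\begin{lemma}\label{lem:horn}
A feasible simple spectrum $\lambda$ satisfies \eqref{H} if and only if every
point of $h^{-1}(\lambda)$ is free.
\end{lemma}
\begin{proof}
Suppose that (c) fails at a point $[x,\gamma]$ of the fiber, for a subspace
$W$. Since $\gamma y\gamma^{-1}=-x$, both $W$ and $\gamma W$ are sums of
eigenlines of $x$. Their index sets $I,L$ are distinct and of equal size. On
$W$, the matrices $-\ii x$, $-\ii y$ and their sum have eigenvalues
$\lambda[I]$, $-\lambda[L]$ and some $\mu[K]$. On $W^\perp$ they have the
complementary eigenvalues. So \eqref{H} fails.

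Conversely, let $(A,B)$ be the direct sum of solutions of the two problems in
\eqref{H}, and let $W$ be the first summand. Then $A$ and $-B$ have spectrum
$\lambda$, so $B=-\gamma^{-1}A\gamma$ for some $\gamma\in G$. As $A+B$ has
spectrum $\mu$, we get $[\ii A,\gamma]\in h^{-1}(\lambda)$. The matrix $A$ has
eigenvalues $\lambda[I]$ on $W$ and $\lambda[L]$ on $\gamma W$. Hence
$\gamma W\ne W$, and (c) fails.
\end{proof}

\begin{lemma}\label{lem:domain}
The map $h:\cR_\xi\to\mathfrak h^*$ is proper, $\Omega_\xi$ is semialgebraic,
and $\cM_\xi$ is a nonempty open dense subset of $\cR_\xi$.
\end{lemma}
\begin{proof}
Properness holds because $X_\xi$ is closed, $G$ is compact and
$\|x\|=|\lambda(x)|$. So the closed set of nonfree points has a closed image
under $h$. By Lemma \ref{lem:horn} this image is $\cB_\xi\setminus\Omega_\xi$,
and $\cM_\xi$ is open. Prescribing a spectrum means prescribing a
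characteristic polynomial. Feasibility and solvability therefore define
projections of semialgebraic sets, and $\Omega_\xi$ is semialgebraic by (F3).

For $\cR_\xi\ne\varnothing$ we use the familiar Coxeter element argument.
Since $\sum_j\mu_j=0$, there is $a\in\mathfrak h^*$ with $a_j-a_{j-1}=\mu_j$,
indices modulo $n$. If $\gamma\in G$ is a scalar multiple of the cyclic shift
$e_j\mapsto e_{j-1}$, then $J(\ii\diag a,\gamma)=\ii\diag\mu$.

For density, consider the symmetric polynomial
\[
 Q(\lambda)=\prod(\lambda_I-\lambda_L-\mu_K),
\]
where $I\ne L$ run through subsets of $[n]$ of equal size and $K$ runs through
all subsets. A feasible $\lambda$ with $Q(\lambda)\ne0$ lies in $\Omega_\xi$.
Indeed, the factors with $K=\varnothing$ make it simple, and a solution of the
first problem in \eqref{H} would give $\lambda_I-\lambda_L=\mu_K$ on taking
traces. Now let $(x,\gamma)\in X_\xi$. In the Lie algebra of a maximal torus
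containing $\gamma$, choose $v$ outside the finitely many hyperplanes on which
$\lambda(v)_I=\lambda(v)_L$ for some such $I,L$. Then
$J(x+\tau v,\gamma)=J(x,\gamma)$ for all $\tau$. By symmetry of $Q$, the
function $Q(\lambda(x+\tau v))$ is a polynomial in $\tau$. It is nonzero for
large $\tau>0$, since $\lambda(x+\tau v)/\tau\to\lambda(v)$. It is therefore
nonzero for all small $\tau\ne0$, and for these
$[x+\tau v,\gamma]\in\cM_\xi$.
\end{proof}

\subsection{The strata and their Poisson structures}
By (F2), the open set $\cM_\xi$ is Whitney stratified by its connected
orbit-type strata.

\begin{lemma}\label{lem:strata}
There are finitely many strata $S\subset\cM_\xi$. Their images $T=\psi(S)$
form a Whitney stratification of $\cP_\xi^\Omega$. We have $\psi^{-1}(T)=S$,
and $\psi:S\to T$ is a principal $\bH$-bundle.
\end{lemma}
\begin{proof}
Every point of $\cM_\xi$ has a representative $(\ii\diag\lambda,\gamma)$. Its
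stabilizer consists of the diagonal matrices $g\in G$ with $g_i=g_j$ whenever
$\gamma_{ij}\ne0$, so it depends only on the zero pattern of $\gamma$. For
each pattern, the pairs $(\lambda,\gamma)\in\Omega_\xi\times G$ with that
pattern and with $J(\ii\diag\lambda,\gamma)\in\cO_\xi$ form a semialgebraic
set. Each of its finitely many components maps into one stratum. This proves
finiteness.

An $\bH$-orbit is connected and has constant spectrum and orbit type, so each
$S$ is a union of fibers of $\psi$. Hence the sets $T$ partition
$\cP_\xi^\Omega$ and $\psi^{-1}(T)=S$. By Proposition \ref{prop:section}(e),
$\cM_\xi$ is covered by product charts $\bH\times U\subset\bH\times\R^r$, in
which $S$ is $\bH\times(T\cap U)$. This submanifold is transverse to
$\{1\}\times\R^r$. So $T\cap U$ is a submanifold of $\R^r$, and $S\to T$ is a
principal bundle. The product also gives $\psi^{-1}(\overline T)=\overline S$,
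from which the $T$ inherit the frontier property. Finally, Whitney's
conditions for the sets $\bH\times(T\cap U)$, applied to sequences in
$\{1\}\times U$, are Whitney's conditions for the sets $T\cap U$.
\end{proof}

\begin{lemma}\label{lem:poisson}
The brackets on $\cM_\xi$ and $\cP_\xi^\Omega$ are stratified. For every
stratum $S$, the identities \eqref{eq:ranks} hold and the chain
$S\to T\to\mathfrak h^*$ is strong of rank $k$.
\end{lemma}
\begin{proof}
The action on $S$ is free and symplectic, so $T=S/\bH$ has a unique Poisson
bivector $\Pi_T$ making $S\to T$ a Poisson map. Since $\psi$ is Poisson, (F2)
shows that $\Pi_\xi$ restricts to $\Pi_T$. Thus, on both spaces, the bracket
is given on each stratum by a bivector. Let $(z_1,\dots,z_r)$ be any chart of
either space. The functions $\{z_a,z_b\}$ are smooth, so by a partition of
unity they extend to smooth functions $B_{ab}$ near the image of the chart.
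The ambient bivector $\sum_{a<b}B_{ab}\,\partial_a\wedge\partial_b$ agrees
with the bivector of each stratum, because both take the value $\{z_a,z_b\}$
on $(dz_a,dz_b)$. So the brackets are stratified.

At a point of $S$, let $V=\ker d\psi$ be the tangent space of the $\bH$-orbit
and $V^\omega$ its symplectic orthogonal. Then $\dim V=k$ and $\dim T=d-k$. As
$h$ is an invariant moment map, $V\subset\ker dh=V^\omega$. Hence $2k\le d$,
and both $h|_S$ and $\pi|_T$ have rank $k$. The differentials of functions
pulled back from $T$ fill the annihilator of $V$, so their Hamiltonian vectors
fill $V^\omega$. Therefore
\[
 \operatorname{im}\Pi_T^\sharp=d\psi(V^\omega)=\ker d(\pi|_T),
\]
a space of dimension $d-2k$. It follows that the components of $\pi$ are
Casimirs, and that the symplectic leaves are the components of the fibers of
$\pi|_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
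\emph{Part \textnormal{(i)}.} The equivalences are Lemma \ref{lem:horn} and
Proposition \ref{prop:section}(a),(b). Lemma \ref{lem:domain} gives the claims
on $\cM_\xi$, and shows that $\Omega_\xi=h(\cM_\xi)$ is nonempty,
semialgebraic and dense in $\cB_\xi=h(\cR_\xi)$. By Lemma \ref{lem:poisson},
$h$ is a submersion to $\mathfrak h^*$ on each stratum of $\cM_\xi$, so
$\Omega_\xi$ is open. Its finitely many components are then open, and they
form a Whitney stratification. The other two stratifications come from (F2)
and Lemma \ref{lem:strata}.

\smallskip\noindent\emph{Part \textnormal{(ii)}.} The maps $\psi$ and $\pi$
are smooth, as $F$ is smooth and $\lambda$ is smooth at simple $x$. By
Section \ref{subsec:facts} and Lemma \ref{lem:poisson} they are Poisson, and
the brackets are stratified. Each connected $T$ lies over one component of
$\Omega_\xi$, and $\psi^{-1}(T)=S$. So the refinements in Definition
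\ref{def:stratified}(1) change nothing. The forms on the $S$ are symplectic,
so (2) holds with $p=\mathrm{id}$ and $\underline\psi=\psi$. Condition (3) is
Lemma \ref{lem:poisson}. The statement on closures holds in any subspace.

\smallskip\noindent\emph{Part \textnormal{(iii)}.} The action is Hamiltonian
by Lemma \ref{lem:flows}. Proposition \ref{prop:section}(e) shows that it is
free, and that $\psi$ is its quotient map and a local product. Both maps are
onto by definition. For compact $C\subset\Omega_\xi$, the set
$\pi^{-1}(C)=\psi(h^{-1}(C))$ is compact by Lemma \ref{lem:domain}. For
compact $C'\subset\cP_\xi^\Omega$, the set $\psi^{-1}(C')$ is closed in the
compact set $h^{-1}(\pi(C'))$. So both maps are proper. The rest is Lemma
\ref{lem:poisson}.

\smallskip\noindent\emph{Part \textnormal{(iv)}.} Each of these Hamiltonians
is an invariant smooth function of $x$ on an invariant open subset of $\fg$,
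so Lemma \ref{lem:flows} applies. The flow fixes $h$ and hence preserves
$\cM_\xi$ and its strata.
\end{proof}

\begin{thebibliography}{99}
\bibitem{MZ} G.~Ma and J.~Zhang, \emph{Stratified superintegrability of spin
Calogero-Moser-Sutherland systems}, arXiv:2611.01002 (2026).

\bibitem{KKS} D.~Kazhdan, B.~Kostant and S.~Sternberg, \emph{Hamiltonian group
actions and dynamical systems of Calogero type}, Comm. Pure Appl. Math.
\textbf{31} (1978), 481--507.

\bibitem{Res} N.~Reshetikhin, \emph{Degenerate integrability of the spin
Calogero-Moser systems and the duality with the spin Ruijsenaars systems},
Lett. Math. Phys. \textbf{63} (2003), 55--71.

\bibitem{Feher} L.~Feh\'er, \emph{Notes on the degenerate integrability of
reduced systems obtained from the master systems of free motion on cotangent
bundles of compact Lie groups}, arXiv:2309.16245 (2023).

\bibitem{FF} L.~Feh\'er and M.~Fairon, \emph{Integrable systems from Poisson
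reductions of generalized Hamiltonian torus actions}, arXiv:2507.12051 (2025).

\bibitem{CJRX} Z.~Chen, K.~Jiang, N.~Reshetikhin and H.~Xiao,
\emph{Superintegrability of stratified symplectic spaces}, arXiv:2609.01953
(2026).

\bibitem{Gleason} A.~M.~Gleason, \emph{Spaces with a compact Lie group of
transformations}, Proc. Amer. Math. Soc. \textbf{1} (1950), 35--43.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators},
2nd ed., Springer, 1976.

\bibitem{Pflaum} M.~J.~Pflaum, \emph{Analytic and Geometric Study of
Stratified Spaces}, Lecture Notes in Math. 1768, Springer, 2001.

\bibitem{Schwarz} G.~W.~Schwarz, \emph{Smooth functions invariant under the
action of a compact Lie group}, Topology \textbf{14} (1975), 63--68.

\bibitem{SL} R.~Sjamaar and E.~Lerman, \emph{Stratified symplectic spaces and
reduction}, Ann. of Math. \textbf{134} (1991), 375--422.

\bibitem{BL} L.~Bates and E.~Lerman, \emph{Proper group actions and symplectic
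stratified spaces}, Pacific J. Math. \textbf{181} (1997), 201--229.

\bibitem{GWPL} C.~G.~Gibson, K.~Wirthm\"uller, A.~A.~du~Plessis and
E.~J.~N.~Looijenga, \emph{Topological Stability of Smooth Mappings}, Lecture
Notes in Math. 552, Springer, 1976.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic
Geometry}, Springer, 1998.
\end{thebibliography}

\end{document}
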